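\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VD}{\mathbb{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
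\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\pH}{{}^{\mathfrak p}\!\mathcal{H}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\udim}{\underline{dim}}

\title[The modular decomposition theorem for preprojective stacks]{The decomposition theorem for preprojective stacks with modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

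\begin{document}

\begin{abstract}
Davison proved that the direct image of the rational dualizing complex, along the morphism from the stack of modules over a preprojective algebra to its coarse moduli space, satisfies the decomposition theorem. We determine, for every quiver and every dimension vector, all of the coefficient fields for which this remains true. In characteristic $p$ there are exactly two obstructions: the dimension vector may dominate $p$ times an imaginary root, or $p$ may divide the discriminant of one of finitely many explicit Kac--Moody root spaces.

When the first obstruction is absent, we show that the less perverse filtration splits over $\ZZ_{(p)}$. We list the bad primes for extended Dynkin quivers and for totally negative quivers, including the $g$-loop quivers that model character stacks of surfaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
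The decomposition theorem \cite{BBD} concerns sheaves with coefficients in a field of characteristic zero. In characteristic $p$ it may fail, and the primes at which it fails are an invariant of the morphism. For the minimal resolution of a Kleinian singularity they are the divisors of the determinant of the Cartan matrix \cite{Ju09}. For a general semismall resolution they are governed by intersection forms on the fibres and by monodromy \cite{dCM02,JMW14}.

Let $Q$ be a finite quiver, with symmetrised Euler form $(\cdot,\cdot)$ and preprojective algebra $\Pi_Q$ over $\CC$. Let $\JH\colon\Mst_\dd\to\Msp_\dd$ be the semisimplification morphism from the stack of $\dd$-dimensional $\Pi_Q$-modules to the coarse moduli space. For a ring of coefficients $R$ set
\[
\cA^R_\dd=\JH_*\VD R_{\Mst_\dd}[(\dd,\dd)].
\]
Over a field, call a complex \emph{semisimple} if it is a direct sum of shifts of simple perverse sheaves. By \cite[Thm.~A]{Da20} the complex $\cA^\QQ_\dd$ is pure, hence semisimple, and lies in even nonnegative perverse degrees. This gives the less perverse filtration on the preprojective cohomological Hall algebra (CoHA). The theorem has since been extended to 2-Calabi--Yau categories \cite{Da21} and to symplectic stacks \cite{Hen24,BDIKP,HK25}. The summands were determined in \cite{DHS23}, and the associated graded algebra in \cite{HJ26}.

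These results have rational coefficients, and rest on the theory of weights. Here we ask for which fields $k$ the complex $\cA^k_\dd$ is semisimple. The stack is singular, the morphism is not proper and the complex is unbounded, so the criteria for semismall maps do not apply directly. We answer the question with no restriction on $Q$, $\dd$ or $k$.

\subsection{Main results}
Let $\Sigma$ be the set of dimension vectors of simple $\Pi_Q$-modules, which is described combinatorially in \cite{CB01}. Put
\[
\Phi=\Sigma\cup\{n\beta : \beta\in\Sigma,\ (\beta,\beta)=0,\ n\geq1\}.
\]
An element $\beta\in\Phi$ is \emph{real} if it is the coordinate vector $1_i$ of a vertex without loops. Otherwise $(\beta,\beta)\leq0$, and it is \emph{imaginary}. A \emph{type} is a nonempty multiset $\ty=\{\beta_1,\dots,\beta_l\}$ of elements of $\Phi$. We write $|\ty|=\sum_a\beta_a$.

Attach to $\ty$ a graph $\Gamma_\ty$ without loops. It has one vertex for each distinct real element of $\ty$, and one vertex for each \emph{occurrence} of an imaginary element. Distinct vertices with labels $\beta,\beta'$ are joined by $-(\beta,\beta')\geq0$ edges. Each $\beta_a$ determines a simple root of the Kac--Moody algebra of $\Gamma_\ty$, and we let $\gamma_\ty$ be the sum of these $l$ simple roots. The Kostant $\ZZ$-form of the enveloping algebra cuts out a lattice in the root space of $\gamma_\ty$. Let $D(\ty)\in\QQ_{>0}$ be its Gram determinant for the standard invariant form (see \S\ref{KM}), with $D(\ty)=1$ if $\gamma_\ty$ is not a root.

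\begin{thmx}[\S\ref{proofA}]\label{thmA}
Let $Q$ be any quiver, $\dd$ any dimension vector, and $k$ a field of characteristic $p>0$. Then $\cA^k_\dd$ is semisimple if and only if both of the following hold:
\begin{enumerate}
\item[(I)] $(\beta,\beta)>0$ for every nonzero $\beta\in\NN^{Q_0}$ with $p\beta\leq\dd$;
\item[(II)] $D(\ty)$ is a $p$-adic unit for every type with $|\ty|\leq\dd$.
\end{enumerate}
\end{thmx}

Condition (I) says that $\dd$ does not dominate $p$ times an imaginary root. It allows $p$ to be smaller than the entries of $\dd$, and even to divide all of them. By itself it gives one half of the decomposition theorem, integrally at $p$.

\begin{thmx}[Theorem \ref{split}]\label{thmB}
Assume (I), take coefficients in $\ZZ_{(p)}$, and put $\cU_\ee=\pH^0(\cA_\ee)$. Then
\[
\cA_\dd\cong\bigoplus_{n\geq0}\pH^{2n}(\cA_\dd)[-2n],
\]
and each $\pH^{2n}(\cA_\dd)$ is a summand of a sum of direct images of constant perverse sheaves along proper semismall maps from smooth varieties. Moreover, $\cA_\dd$ is a summand of a sum of even shifts of convolution products of sheaves $\cU_\ee$ with $\ee\leq\dd$.
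\end{thmx}

\subsection{Explicit bad primes}
Call $p$ \emph{bad} for $\dd$ if $\cA_\dd^{\FF_p}$ is not semisimple. Theorem \ref{thmA} reduces the list of bad primes to a finite calculation in linear algebra. We do not give a product formula for $D(\ty)$ in general, but in two basic families the answer has a closed form.

\begin{thmx}[\S\ref{examples}]\label{thmC}\leavevmode
\begin{enumerate}
\item Let $Q$ be extended Dynkin without loops, with minimal imaginary root $\delta$, and let $m$ be maximal with $m\delta\leq\dd$. If $m=0$ there are no bad primes. Otherwise they are the primes $p\leq m$ and the divisors of the determinant of the finite Cartan matrix.
\item Let $Q$ be totally negative, i.e.\ each vertex has at least two loops and any two vertices are joined by an arrow. Then $p$ is bad if and only if $p\leq\max_i\dd_i$, or $p$ divides $\sum_{a<b}(\beta_a,\beta_b)$ for some $\beta_1,\dots,\beta_l\in\Sigma$ with $l\geq2$ and $\sum_a\beta_a\leq\dd$.
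\end{enumerate}
\end{thmx}

For the quiver with one vertex and $g\geq2$ loops, the bad primes in dimension $d$ are therefore the primes $p\leq d$ and the divisors of the integers
\begin{equation}\label{gloop}
(2g-2)\sum_{a<b}n_an_b,\qquad l\geq2,\quad n_a\geq1,\quad n_1+\dots+n_l\leq d.
\end{equation}
For $g=2$ and $d=6$ they are $2,3,5,7,11,13$. So it is not enough to invert the order of the Weyl group.

\subsection{The method}
Modular decomposition problems for related singularities were studied by Juteau \cite{Ju09}, and by Braden and Mautner for hypertoric varieties and symmetric powers of the plane \cite{BM19,BM22}. To reach the singular stack we attach one framing arrow at a vertex $i$, and construct a trace map which exhibits $\cA_\dd$ as a summand of its framed analogue when $p\nmid\dd_i$. Enlarging the quiver to make the dimension vector indivisible is an idea familiar from \cite{HLRV}. We then decompose the framed complex using Harder--Narasimhan strata, as in \cite{Da23}, and an integral version of the nonabelian stable envelope of \cite{AO17,BD23}. This proves Theorem \ref{thmB}.

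Semisimplicity then becomes the equality of two lattices in an enveloping algebra. We compare them by means of the trace map and the Shapovalov form, whose geometric meaning goes back to Nakajima \cite{Nak98}. The characteristic zero results of \cite{Da20,DHS23,BD23,MO19} are inputs to the proof.

\subsection{Notation and conventions}
Varieties and stacks are complex, sheaves are taken in the analytic topology, and functors are derived. Direct images from quotient stacks are defined by the Borel construction. They commute with change of coefficients. We fix a prime $p$, and the coefficients are $\OO=\ZZ_{(p)}$ unless stated otherwise. Dimension vectors are ordered componentwise.

\section{Background on preprojective CoHAs}

\subsection{Modules and local models}\label{local}
We have $\Mst_\dd=\mu^{-1}(0)/\Gl_\dd$, where $\mu$ is the moment map on the representation space $\Rep(\ol Q,\dd)$ of the doubled quiver. For $\Pi_Q$-modules $M,N$ there is a three-term complex of Euler characteristic $(\udim M,\udim N)$ with cohomology groups
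\begin{equation}\label{ext}
\Hom(M,N),\qquad\Ext^1(M,N),\qquad\Hom(N,M)^*,
\end{equation}
see \cite[Lem.~1]{CB00}. We regard sheaves on $\Msp_\dd$ as sheaves on $X_\dd=\Rep(\ol Q,\dd)/\!\!/\Gl_\dd$. The direct sum maps $\oplus\colon X_{\dd'}\times X_{\dd''}\to X_{\dd'+\dd''}$ are finite, and convolution is $\cP'\boxdot\cP''=\oplus_*(\cP'\boxtimes\cP'')$.

Write $g_j$ for the number of loops of $Q$ at $j$. Let $S_\dd\subset\Msp_\dd$ be the locus where the loops act by scalars and the other arrows act by zero. It is a vector space of dimension $s(\dd)=\sum_{j:\dd_j>0}2g_j$. Adding scalars to loops splits it off as a direct factor of $\Mst_\dd$, $\Msp_\dd$ and $X_\dd$.

Stratify $\Msp_\dd$ by representation type. Let $x=\bigoplus_jE_j^{\oplus\mm_j}$, with the $E_j$ distinct and simple, lie on the stratum $S$. Let $Q_x$ be a quiver on the set of indices $j$ with $(1_j,1_{j'})=(\udim E_j,\udim E_{j'})$. \'Etale locally at $x$, the morphism $\JH$ is isomorphic to the corresponding morphism for $(Q_x,\mm)$ at the origin, with $S$ corresponding to $S_\mm$ \cite[\S4]{CB03}, \cite[\S5]{Da21}. In particular $i_S^*\cA_\dd$ and $i_S^!\cA_\dd$ have locally constant cohomology, where $i_S$ is the inclusion of $S$.

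Let $W_S$ be the group of permutations of the $E_j$ induced by $\pi_1(S,x)$. It only permutes summands sharing an imaginary dimension vector, so under (I) its order is prime to $p$. Note also that (I) passes to smaller dimension vectors, and to $(Q_x,\mm)$.

\subsection{The Hall product}
For a locally closed substack $\fZ\subset\Mst_\dd$ put $\cA(\fZ)=(\JH|_\fZ)_*\VD\OO_\fZ[(\dd,\dd)]$. Give $\Mst_\dd$ the derived structure of the zero locus of $\mu$. A correspondence $\mathfrak X\leftarrow\mathfrak Y\to\mathfrak X'$ over $X_\dd$, with the left arrow quasi-smooth and the right arrow proper and representable, acts on direct images of dualizing complexes by virtual pullback and pushforward. This is compatible with composition of correspondences and with restriction to open substacks (see e.g.\ \cite{Kh19}). Every left arrow below is the inclusion of the derived zero locus of a section of a vector bundle, followed by a smooth morphism. Its pullback is therefore given by a Thom class, with any coefficients.

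The stack of short exact sequences gives in this way the associative Hall product \cite{SV20,DHS23}
\[
\cA_{\dd'}\boxdot\cA_{\dd''}\to\cA_{\dd'+\dd''},
\]
in which the first factor is the submodule. We include the sign twist of \cite{Da20,DHS23}, which depends only on $\dd'$ and $\dd''$.

\subsection{Results in characteristic zero}
For $\beta\in\Sigma$ the variety $\Msp_\beta$ is irreducible \cite{CB01}. Let $\cG_\beta$ be its rational intersection complex. If also $(\beta,\beta)=0$, let $\cG_{n\beta}$ be the direct image of $\cG_\beta$ under $E\mapsto E^{\oplus n}$.

\begin{theorem}[{\cite[Thm.~A]{Da20}, \cite[Thm.~1.1]{DHS23}}]\label{char0}
The complex $\cA_\dd^\QQ$ is semisimple and lies in nonnegative perverse degrees. The algebra $\bigoplus_\dd\cU^\QQ_\dd$ is generated by the $\cG_\beta$ for $\beta\in\Phi$. Its defining relations are $[\cG_\beta,\cG_{\beta'}]=0$ if $(\beta,\beta')=0$, and $\ad(\cG_\beta)^{1-(\beta,\beta')}(\cG_{\beta'})=0$ if $\beta$ is real and $\beta'\neq\beta$.
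\end{theorem}

The Lie subalgebra generated by the $\cG_\beta$ is the BPS sheaf $\bigoplus_\dd\BPS_\dd$ defined by dimensional reduction in \cite{Da20}; this is also proved in \cite{DHS23}. We need two consequences of Theorem \ref{char0}.

\begin{lemma}\label{conseq}
Let $x=\bigoplus_jE_j^{\oplus\mm_j}$ lie on a stratum $S\subset\Msp_\dd$.
\begin{enumerate}
\item We have $2\dim\JH^{-1}(x)+\dim S\leq-(\dd,\dd)$. With any coefficients, every $\cA(\fZ)$ lies in nonnegative perverse degrees, and the components of $\JH^{-1}(x)$ attaining the bound form a basis of the stalk of $\Ho^{-\dim S}(i_S^!\cA_\dd)$.
\item Let $\mathcal L$ be the local system on $S$ occurring in the decomposition of a product $\cU^\QQ_{\dd_1}\boxdot\dots\boxdot\cU^\QQ_{\dd_l}$. Its monodromy factors through $W_S$. It is zero if $\mm_j>1$ for some $j$ with $(\udim E_j,\udim E_j)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
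The costalk of $\cA(\fZ)$ at $x$ is, in degree $n$, the Borel--Moore homology of $\fZ\cap\JH^{-1}(x)$ in degree $-(\dd,\dd)-n$. For $\fZ=\Mst_\dd$ it vanishes rationally when $n<\dim S$. This gives the inequality, which in turn gives the rest of (1).

The product in (2) is a summand of a sum of products $\cG_{\beta_1}\boxdot\dots\boxdot\cG_{\beta_r}$. Each of these is a finite direct image of an intersection complex. At a general point of its support the imaginary factors contribute pairwise distinct simple modules, and the local system comes from the covering that orders them.
\end{proof}

\subsection{Intersection forms}
Call a complex on $X_\dd$ \emph{elementary} if it is a summand of a finite sum of complexes $\pi_*\OO_M[\dim M]$, where $M$ is smooth and $\pi\colon M\to X_\dd$ is proper and semismall onto its image. Elementary complexes are perverse, remain so after tensoring with a field, and are closed under $\boxdot$. Given such a $\cP$, choose a Whitney stratification adapted to it, and for a stratum $S$ put
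\[
C^!_S(\cP)=\Ho^{-\dim S}(i_S^!\cP),\qquad C^*_S(\cP)=\Ho^{-\dim S}(i_S^*\cP).
\]

\begin{lemma}[cf.\ {\cite{dCM02}, \cite[\S3]{JMW14}}]\label{forms}
These local systems are free over $\OO$ and commute with change of coefficients. The natural map $C^!_S(\cP)\to C^*_S(\cP)$ is an inclusion of finite index. For $k$ of characteristic $p$, the sheaf $\cP\otimes k$ is a sum of intersection complexes of local systems if and only if $C^!_S(\cP)=C^*_S(\cP)$ for all $S$. The local systems are then the $C_S^!(\cP)\otimes k$.
\end{lemma}

\begin{proof}
For $\pi_*\OO_M[\dim M]$, the two groups at a general point of $S$ are the homology and cohomology of the fibre in degree $\dim M-\dim S$, which is at least twice the dimension of the fibre. This gives the first assertion, which passes to summands. The second follows from the decomposition theorem over $\QQ$.

Over $k$, the maps $C^!_S\to C^*_S$ are isomorphisms for intersection complexes. Conversely, if the map is an isomorphism for a closed stratum $S$, then the largest subobject supported on $S$ maps isomorphically to the largest quotient supported on $S$. It therefore splits off, and its complement is an intermediate extension. Now use induction on the strata.
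\end{proof}

\section{Splitting the less perverse filtration}

\subsection{Harder--Narasimhan strata}
For $\zeta\in\QQ^{Q_0}$ we use the slope $\zeta\cdot\dd/\sum_i\dd_i$. Let $\Mst^\zeta_\dd$ be the semistable locus and put $\cA^\zeta_\dd=\cA(\Mst^\zeta_\dd)$. A \emph{section} will mean a right inverse to the restriction $\cA_\dd\to\cA^\zeta_\dd$.

\begin{lemma}\label{HN}
Let $\fO\subset\Mst_\dd$ be an open union of Harder--Narasimhan (HN) strata. Suppose that a section is given for every dimension vector occurring in the HN types $(\dd_1,\dots,\dd_l)$ of these strata. Then the Hall product, followed by restriction, is an isomorphism
\[
\bigoplus_{(\dd_1,\dots,\dd_l)}\cA^\zeta_{\dd_1}\boxdot\dots\boxdot\cA^\zeta_{\dd_l}\longrightarrow\cA_\dd\longrightarrow\cA(\fO).
\]
\end{lemma}

\begin{proof}
If a module has a filtration with subquotients of dimensions $\dd_1,\dots,\dd_l$, then either this is its HN filtration, or its HN polygon is strictly higher. Order the strata so that higher polygons come first. This filters $\fO$ by closed substacks, and our morphism is triangular for the resulting filtration of $\cA(\fO)$. Its diagonal entries are the pullbacks along the maps from the strata to $\prod_a\Mst^\zeta_{\dd_a}$. There are no nonzero homomorphisms from higher to lower slope, so the obstruction groups, which are the third groups in \eqref{ext}, vanish. These maps are thus iterated vector bundle stacks, and the pullbacks are isomorphisms.
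\end{proof}

\subsection{Integral stable envelopes}\label{framed}
Fix a vertex $i$. Form $Q^+$ by adding a vertex $\infty$ and one arrow $a\colon\infty\to i$, and put $\dd^+=(\dd,1)$. The relation at $i$ expresses traces of cycles through $\infty$ by traces of cycles in $\ol Q$. Hence forgetting $a$ and $a^*$ is a closed embedding $\Msp_{\dd^+}\to X_\dd$, and we regard framed complexes as complexes on $X_\dd$.

Let $\eta$ be a stability condition for which no $0<\ee<\dd^+$ has the same slope as $\dd^+$. Then $\Mst^\eta_{\dd^+}=M_\dd\times\B\CC^*$, where $M_\dd$ is a smooth quiver variety of dimension $2-(\dd^+,\dd^+)$, or is empty. The projective morphism $\pi\colon M_\dd\to\Msp_{\dd^+}$ is semismall by Lemma \ref{conseq}(1). So $\cN_\dd=\pi_*\OO[\dim M_\dd]$ is elementary, and
\[
\cA^\eta_{\dd^+}=\cN_\dd\otimes\OO[u]
\]
for any $u\in H^2(\B\Gl_{\dd^+},\OO)$ that restricts to a generator on the scalars.

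The next lemma is a sheaf version, over $\OO$, of the nonabelian stable envelope. The relation with the BPS sheaf is due to Botta and Davison \cite[Thm.~C]{BD23}. We prove it for the construction used here.

\begin{lemma}\label{stab}
The inclusion $\cN_\dd\to\cA^\eta_{\dd^+}$ lifts to a morphism $\Psi\colon\cN_\dd\to\cA_{\dd^+}$ such that $\BPS_{\dd^+}\subset\Psi(\cN_\dd\otimes\QQ)$ inside $\cU^\QQ_{\dd^+}$. In particular, the $u$-linear extension of $\Psi$ is a section.
\end{lemma}

\begin{proof}
The case $\dd=0$ is trivial. Otherwise choose $\xi\in\CC^{Q_0^+}$ with $\xi\cdot\dd^+=0$ and $\xi\cdot\ee\neq0$ for $0<\ee<\dd^+$. Replace the equation $\mu=0$ by $\mu=t\xi$, and mark the total spaces over the $t$-line with a tilde. Let $\wt\cA$ and $\wt\cA^\eta$ be the corresponding direct images of dualizing complexes on $\wt\Msp$, still shifted by $(\dd^+,\dd^+)$. Let $\iota$ be the inclusion of the fibre over $t=0$.

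For $t\neq0$ all modules are simple. So the unstable locus $\fZ$ lies over $t=0$, and we have a triangle
\begin{equation}\label{triangle}
\iota_*\cA(\fZ)\to\wt\cA\to\wt\cA^\eta=\wt\cN\otimes\OO[u],\qquad\wt\cN=\wt\pi_*\OO_{\wt M}[\dim M_\dd+2].
\end{equation}
Since $\wt M$ is smooth over the line, $\iota^!\wt\cN=\cN_\dd$ and $\iota^*\wt\cN=\cN_\dd[2]$. The obstruction to lifting $\wt\cN\to\wt\cA^\eta$ to $\wt\cA$ thus lies in $\Hom(\cN_\dd[2],\cA(\fZ)[1])$, which is zero by Lemma \ref{conseq}(1). Applying $\iota^!$ to the lift gives $\Psi$.

Let $\kappa\colon\iota_*\cA_{\dd^+}\to\wt\cA$ be the pushforward. We have $\cU_{\dd^+}=\pH^0\cA(\fZ)\oplus\Psi(\cN_\dd)$. The map $\pH^0(\kappa)$ is injective on the first summand, because the lift splits \eqref{triangle}. It kills the second summand, because $\kappa\Psi$ factors through $\wt\cN$, which lies in negative perverse degrees. It remains to prove, over $\QQ$, that $\pH^0(\kappa)$ kills $\BPS_{\dd^+}$.

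Let $Y$ be the affine quotient of the space of pairs $(x,\omega)\in\Rep(\ol{Q^+},\dd^+)\times\mathfrak{gl}_{\dd^+}$. Put $w=\Tr(\omega\mu(x))$, and let $r$ be the map forgetting $\omega$. By \cite[\S\S2.4, 4.1]{Da20}, the BPS sheaf is zero or is $r_*\phi_w\IC_Y[-1]$, where $\phi_w$ is the perverse exact vanishing cycle functor. Its map to $\cA^\QQ_{\dd^+}$ comes from the inclusion of $\IC_Y[-1]$ in the direct image of the shifted constant sheaf on the stack of pairs, by dimensional reduction along $\omega$ \cite[Thm.~A.1]{Da17}.

Dimensional reduction along the subbundle $\Tr(\xi\omega)=0$ gives $\wt\cA$. Both reduction isomorphisms are induced by including the preimage of the relevant zero locus in $w^{-1}(0)$. So restriction of the constant sheaf to the subbundle induces $\kappa$. Hence $\BPS_{\dd^+}\to\wt\cA$ factors through $r_*\mathcal F$, where
\[
\mathcal F=\phi_w(\IC_Y|_{Y_0}[-1]),\qquad Y_0=\{\Tr(\xi\omega)=0\}\subset Y.
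\]
The sheaf $\mathcal F$ is perverse, since $Y_0$ is a principal divisor.

Now $\IC_Y$ is the proper direct image of the constant perverse sheaf on the smooth moduli space of $\eta$-stable pairs \cite[Lem.~4.7]{To23}. At a stable critical point of $w$ on the hypersurface $\Tr(\xi\omega)=0$, the vanishing of the derivative in $x$ says that $\omega$ commutes with $x$. So $\omega$ is a scalar, and $\mathcal F$ is supported where $\omega$ is scalar. Adding scalars to $\omega$ preserves $w$ and $Y_0$. Therefore $\mathcal F=\mathcal F_0\boxtimes\QQ_{\mathbb A^1}[1]$ with $\mathcal F_0$ perverse, and $\pH^0(r_*\mathcal F)=\pH^0(\mathcal F_0[1])=0$.
\end{proof}

\subsection{The trace map}
Let $f_\infty$ be the fundamental class of the stack of modules of dimension $1_\infty$, and let $\sigma\colon\cA_\dd\to\cA_{\dd^+}$ be right multiplication by $f_\infty$. We construct a map in the other direction.

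Let $\mathfrak P_\dd\to\Mst_\dd$ be the bundle of lines in the tautological bundle $\mathcal V_i$. On the open substack $\{a\neq0\}$ of $\Mst_{\dd^+}$, the relation at $\infty$ says that $a^*$ kills the line spanned by $a$. This substack is therefore the derived Hamiltonian reduction of $\Rep(\ol Q,\dd)\times T^*\mathbb P^{\dd_i-1}$ by $\Gl_\dd$. The derived zero locus of the covector $a^*$ is $\mathfrak P_\dd$. Since $(\dd^+,\dd^+)=(\dd,\dd)-2(\dd_i-1)$, the correspondence $\Mst_{\dd^+}\leftarrow\mathfrak P_\dd\to\Mst_\dd$ defines a morphism
\[
\tau\colon\cA_{\dd^+}\to\cA_\dd.
\]
It is $H^*(\B\Gl_\dd)$-linear, and it is zero if $\dd_i=0$.

\begin{lemma}\label{trace}
We have $\tau\sigma=\pm\dd_i$. Moreover $\tau(yz)=\pm\tau(y)z$, as morphisms $\cA_{\dd'^+}\boxdot\cA_{\dd''}\to\cA_{\dd'+\dd''}$.
\end{lemma}

\begin{proof}
On $\{a\neq0\}$ the map $\sigma$ is, up to sign, pullback to $\mathfrak P_\dd$ followed by pushforward along its closed embedding. By the self-intersection formula, $\tau\sigma$ is up to sign multiplication by the fibre integral of the Euler class of $T^*\mathbb P^{\dd_i-1}$. This integral is $\pm\dd_i$.

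For the second assertion, compose the correspondences on each side. Both composites are the bundle of lines in $M'_i$ over the derived stack of exact sequences $0\to M'\to M\to M''\to0$ of unframed modules, with the same two projections. Indeed, each is cut out of the space of block triangular representations of $\ol Q$, together with such a line, by the block triangular equation $\mu=0$.
\end{proof}

\subsection{The splitting theorem}
Call a complex \emph{standard} if it is isomorphic to $\bigoplus_{n\geq0}\cP_n[-2n]$ with all $\cP_n$ elementary. Standard complexes are closed under finite sums and $\boxdot$. They are also closed under summands: if $K$ is a summand, the composites $\pH^{2n}(K)[-2n]\to\cP_n[-2n]\to K$ sum to an isomorphism.

\begin{theorem}\label{split}
Assume that $\dd$ satisfies (I).
\begin{enumerate}
\item For every $\zeta$, the complex $\cA^\zeta_\dd$ is standard and has a section.
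\item The following morphism, given by tautological classes and the Hall product, has a right inverse:
\[
\bigl(\cU_\dd\otimes H^*(\B\Gl_\dd)\bigr)\oplus\bigoplus_{0<\dd'<\dd}\cA_{\dd'}\boxdot\cA_{\dd-\dd'}\longrightarrow\cA_\dd.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dd$, the case $\dd=0$ being trivial.

\emph{Case 1: $p\nmid\dd_i$ for some $i$.} Frame at $i$. Let $\theta$ be the slope of $\dd$, and put $\eta=(\zeta,\theta+\epsilon)$ for small $\epsilon>0$. Let $\fO\subset\Mst_{\dd^+}$ be the open substack of $(\zeta,\theta)$-semistable modules with $a\neq0$. It is the union of the $\eta$-HN strata of type $(\dd'^+,\dd-\dd')$, where $\dd'\neq0$ has slope $\theta$ and the second entry is omitted if $\dd'=\dd$. Lemma \ref{stab} provides sections for the first entries, and induction provides them for the second. Lemma \ref{HN} now gives an isomorphism
\begin{equation}\label{framedHN}
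\bigoplus_{\dd'}(\cN_{\dd'}\otimes\OO[u])\boxdot\cA^\zeta_{\dd-\dd'}\longrightarrow\cA_{\dd^+}\longrightarrow\cA(\fO).
\end{equation}
So $\cA(\fO)$ is standard, and the restriction to it has a right inverse $s$.

The preimage of $\fO$ in $\mathfrak P_\dd$ equals that of $\Mst^\zeta_\dd$. Thus $\sigma$ and $\tau$ restrict to morphisms $\sigma'\colon\cA^\zeta_\dd\to\cA(\fO)$ and $\tau'\colon\cA(\fO)\to\cA^\zeta_\dd$, with $\tau'\sigma'=\pm\dd_i$. It follows that $\cA^\zeta_\dd$ is standard, and that $\pm\dd_i^{-1}\tau s\sigma'$ is a section.

For (2) take $\zeta=0$. The map from the left side of \eqref{framedHN} to $\cA_\dd$ given by $\tau$ has a right inverse. On the summands with $\dd'\neq\dd$ it factors through the Hall product, by Lemma \ref{trace}. For $\dd'=\dd$ we may choose $u=c_1(\mathcal V_i)$, since $\dd_i$ is a unit. On that summand the map is the $u$-linear extension of $\tau\Psi$, and $\tau\Psi$ factors through $\cU_\dd$ because $\cN_\dd$ is perverse.

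\emph{Case 2: $\dd=m\beta$, with $\beta$ primitive and $p\mid m$.} By (I) we have $(\beta,\beta)>0$. Suppose first that $\zeta$ is generic. A stable factor $E$ of a semistable module then has dimension $n\beta$ for some $n$, and \eqref{ext} gives $n^2(\beta,\beta)=2-\dim\Ext^1(E,E)$. The form is even, so $n=1$ and $E$ is rigid. Two distinct such modules would force $(\beta,\beta)\leq0$. Hence $\Mst^\zeta_\dd$ is empty, or is $\B\Gl_m$ and lies over a single point $x$.

In the latter case $\cA^\zeta_\dd=\OO_x\otimes H^*(\B\Gl_m)$. The fundamental class of the closure of $\Mst^\zeta_\dd$ lifts $\OO_x$ to $\cU_\dd$. If $\sum_ic_i\beta_i=1$, the virtual bundle $\sum_ic_i\mathcal V_i$ restricts to the tautological bundle of $\B\Gl_m$. Its Chern classes therefore extend the lift to a section, which factors through $\cU_\dd\otimes H^*(\B\Gl_\dd)$.

For arbitrary $\zeta$, the stack $\Mst^\zeta_\dd$ is a union of HN strata for a generic perturbation of $\zeta$. Lemma \ref{HN} and induction give (1), and with $\zeta=0$ they give (2).
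\end{proof}

Theorem \ref{thmB} follows from (1) with $\zeta=0$, and by iterating (2).

\section{Lattices in the zeroth piece}

\subsection{Kac--Moody lattices}\label{KM}
Let $\Gamma$ be a graph without loops. Its Kac--Moody algebra over $\QQ$ has generators $e_j,f_j$, simple roots $\alpha_j$ and fundamental weights $\varpi_j$. Let $\fn$ be the subalgebra generated by the $f_j$, graded by $\deg f_j=\alpha_j$. The standard invariant form, composed with the anti-involution exchanging $e_j$ and $f_j$, is a positive definite form $\langle\cdot,\cdot\rangle$ on each $\fn_\nu$. It satisfies $\langle f_j,f_j\rangle=1$, and $\ad e_j$ is adjoint to $\ad f_j$ \cite[\S\S2.7, 11.7]{Kac90}.

The Kostant form is generated by the divided powers $f_j^{(n)}$. Let $U$ be its tensor product with $\OO$, put $L=\fn\cap U$, and let $L_\nu^\vee\subset\fn_\nu$ be the lattice dual to $L_\nu$. The operators $\ad f_j^{(n)}$ preserve $L$.

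We use the integral PBW theorem \cite[\S2]{Rou16}. Each element $x$ of an ordered homogeneous basis of $L$ extends to a homogeneous sequence $x^{[n]}\in U$, with $x^{[0]}=1$, $x^{[1]}=x$, $\Delta x^{[n]}=\sum_{a+b=n}x^{[a]}\otimes x^{[b]}$ and $f_j^{[n]}=f_j^{(n)}$. The ordered products of these elements form a basis of $U$. In particular, the primitive elements of $U/pU$ are $L/pL$.

For an integral weight $\lambda$, the Shapovalov form $B_\lambda$ of the Verma module is $\OO$-valued on $U$, and
\begin{equation}\label{shap}
B_\lambda(x,y)=(\lambda,\nu)\langle x,y\rangle\qquad(x,y\in\fn_\nu).
\end{equation}
So $L_\nu\subset L_\nu^\vee$ whenever $p\nmid\nu$, with equality exactly when the Gram determinant of $L_\nu$ is a unit.

\subsection{The two multiplicity lattices}\label{setup}
For the rest of this section we consider a local model. Thus $\mm$ is a dimension vector of full support that satisfies (I), with $\mm_j=1$ whenever $g_j\geq2$. Let $\ty$ consist of $\mm_j$ copies of $1_j$ for each $j$ with $g_j=0$, and one copy of $\mm_j1_j$ for each other $j$. The graph $\Gamma=\Gamma_\ty$ has vertex set $Q_0$. Put $\gamma=\gamma_\ty$.

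Set $b_j=1$ if $g_j=0$, and $b_j=\mm_j$ otherwise. For $0\leq\nu\leq\gamma$ put $\ul\nu=\sum_jb_j\nu_j1_j$. By (I), each $b_j$ is a unit. Moreover,
\begin{equation}\label{indiv}
\text{no root $\nu\leq\gamma$ of $\Gamma$ is divisible by $p$.}
\end{equation}
Indeed, such a root would be imaginary and supported on vertices with $g_j=0$, contrary to (I).

For an elementary sheaf $\cP$ on $X_\nn$ that is invariant under translation by $S_\nn$, let $C^!(\cP)\subset C^*(\cP)$ be the two lattices at the stratum $S_\nn$. They are the costalk at the origin in its lowest possible degree $s(\nn)$, and the stalk in its highest possible degree $-s(\nn)$. The origin has one preimage under $\oplus$. So for $C=C^!$ or $C^*$, and such sheaves $\cP',\cP''$ of degrees $\nn',\nn''$, the K\"unneth formula gives
\begin{equation}\label{kunneth}
C(\cP'\boxdot\cP'')=
\begin{cases}
C(\cP')\otimes C(\cP'')&\text{if no $j$ with $g_j>0$ has $\nn'_j\nn''_j>0$,}\\
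0&\text{otherwise.}
\end{cases}
\end{equation}
The only decompositions of $\ul\nu$ that contribute are therefore those of the form $\ul{\nu'}+\ul{\nu''}$. Put
\[
U^!_\nu=C^!(\cU_{\ul\nu})\ \subset\ U^*_\nu=C^*(\cU_{\ul\nu}).
\]
Both families are closed under the Hall product, in degrees at most $\gamma$.

\begin{proposition}\label{kostant}
In degrees at most $\gamma$ there is an isomorphism of algebras $U\cong U^!$. Rationally it sends $\fn_\nu$ into $C^!(\BPS_{\ul\nu})$.
\end{proposition}

\begin{proof}
Apply $C^!$ to the presentation in Theorem \ref{char0}. The group $C^!(\cG_\beta)$ vanishes unless the support of $\cG_\beta$ is $S_\beta$, that is, unless $\beta=1_j$, or $\beta=n1_j$ with $g_j=1$. In these cases it is a line. By \eqref{kunneth}, what survives in degree $\ul\nu$ is generated by elements $f_j$ of degree $b_j1_j$, subject to exactly the Serre relations of $\Gamma$. This proves the rational statements. In particular $U^!_{\alpha_j}$ has rank one, and we choose $f_j$ to be the fundamental class that generates it.

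It remains to show that $U^!$ is generated by the $f_j^{(n)}$ (compare \cite{Lus91}). By Lemma \ref{conseq}(1), $U^!_\nu$ has a basis of classes of irreducible components $Z$ of $\JH^{-1}(S_{\ul\nu})$. If $g_j=0$, then $f_j^n=\pm n!\,[\B\Gl_n]$, since the flag variety has Euler characteristic $n!$. This settles the degrees supported at one vertex.

For any other degree, the general module in $Z$ has a nonzero submodule supported at some vertex $j$. Then $Z$ is unstable for $\zeta=1_j$. By Theorem \ref{split} and Lemma \ref{HN}, the kernel of restriction to the semistable locus is spanned by products of classes of smaller degree. We conclude by \eqref{kunneth} and induction.
\end{proof}

From now on we identify $U^!$ with $U$.

\subsection{Quiver varieties}
Frame at a vertex $i$ and take $\eta=1_\infty$, so that the stable modules are those generated at $\infty$. Put $N^!_\nu=C^!(\cN_{\ul\nu})$ and $N^*_\nu=C^*(\cN_{\ul\nu})$. We have $M_{\ul\nu}=M^0_{\ul\nu}\times S_{\ul\nu}$, where the loops are traceless on the first factor. The lattice $N^!_\nu$ is the homology of $\pi^{-1}(0)$ in the middle degree of $M^0_{\ul\nu}$. The lattice $N^*_\nu$ is its dual for the intersection form of $M^0_{\ul\nu}$. Let $\rho_i\colon U_\nu\to N^!_\nu$ send $x$ to the restriction of $xf_\infty$ to the stable locus.

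\begin{proposition}\label{nakajima}
The map $\rho_i$ is surjective, and $\rho_i(x)\cdot\rho_i(y)=\pm B_{b_i\varpi_i}(x,y)$, with a sign independent of $x,y\in U_\nu$.
\end{proposition}

\begin{proof}
A stable module over $S_{\ul\nu}$ has one-dimensional composition factors and is generated at $\infty$, so it has $a^*=0$. The stack of these modules is therefore open in a vector bundle over $\JH^{-1}(S_{\ul\nu})\times\B\CC^*$, and $\rho_i$ is pullback of top-dimensional cycles, up to sign. This proves surjectivity.

For quivers without loops the formula is Nakajima's \cite{Nak98}. In general, let $T$ be the torus of rescalings of the arrows that preserve the preprojective relations up to a common scalar. Consider the localised $T$-equivariant cohomology of the $M_\nn$, with the pairing $(-1)^{\dim M_\nn/2}\int_{M_\nn}$. Our cycles are $T$-stable, so they define equivariant classes. By \cite[Thm.~B]{BD23}, the BPS Lie algebra acts on these spaces as the positive half of the Maulik--Okounkov Lie algebra. By \cite[\S\S4.4, 5.3]{MO19}, that Lie algebra has the following properties:
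\begin{itemize}
\item it is stable under taking adjoints;
\item each of its roots is positive or negative;
\item the bracket of elements of degrees $\ee$ and $-\ee$ is a multiple of an element $h_\ee$, which acts by $\ee_i-(\ee,\nn)$ on the cohomology of the variety $M_\nn$ framed at $i$.
\end{itemize}
Writing $f_j^t$ for the adjoint of $f_j$, we deduce that $[f_j^t,f_{j'}]=\delta_{jj'}\kappa_jh_{b_j1_j}$, with scalars $\kappa_j$ independent of the framing.

We compute the pairing of two monomials of degree $\nu$, applied to the vacuum, by commuting adjoints to the right. If $g_j>0$ then $\nu_j\leq1$, so $h_{b_j1_j}$ is only evaluated in degrees $\ul{\nu'}$ with $\nu'_j=0$. Hence in every evaluation that occurs its value is $(b_i\varpi_i-\nu',\alpha_j)$, computed for $\Gamma$. The pairing of $\rho_i(x)$ and $\rho_i(y)$ is therefore $\prod_j\kappa_j^{\nu_j}B_{b_i\varpi_i}(x,y)$. It also equals $\pm\rho_i(x)\cdot\rho_i(y)/e_T(S_{\ul\nu})$, where $e_T$ is the equivariant Euler class.

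To find $\kappa_j$, take $i=j$ and $\nu=\alpha_j$. If $b_j=1$ then $M^0_{\ul\nu}$ is a point. Otherwise $M_{\ul\nu}$ is the Hilbert scheme of $b_j$ points on $\CC^2$ and $\pm\rho_j(f_j)$ is the punctual locus, whose intersection number is $(-1)^{b_j-1}b_j$ by \cite{ES98}. In both cases $\kappa_j=\pm1/e_T(S_{1_j})$, and the formula follows.
\end{proof}

\subsection{The local criterion}

\begin{theorem}\label{criterion}
In the situation of \S\ref{setup}, we have $U_\gamma=U^*_\gamma$ if and only if $L_\nu=L_\nu^\vee$ for all $0<\nu\leq\gamma$.
\end{theorem}

\begin{proof}
Proposition \ref{kostant} also applies to $(Q^+,\mm^+)$. For $x\in U\otimes\QQ$, the element $\ad(x)(f_\infty)$ therefore lies in $C^!(\BPS)$. Its restriction to the stable locus is $\rho_i(x)$, because stable modules have no nonzero unframed quotient. By Lemma \ref{stab}, and the Hopf algebra identity $xy=\sum\ad(x_{(1)})(y)x_{(2)}$, we obtain
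\begin{equation}\label{coact}
\ad(x)(f_\infty)=\Psi\rho_i(x),\qquad xf_\infty=\sum\Psi\rho_i(x_{(1)})\,x_{(2)}.
\end{equation}
Lemma \ref{HN}, for the whole framed stack, shows that $\Psi$ and the product give an isomorphism $\bigoplus N^*_{\nu'}\otimes U^*_{\nu-\nu'}\cong C^*(\cU_{\ul\nu^+})$ over $\OO$. Hence
\begin{equation}\label{integral}
x\in U^*\quad\Longrightarrow\quad(\rho_i\otimes1)\Delta x\in N^*\otimes U^*.
\end{equation}

Suppose first that $L_\nu=L_\nu^\vee$ for all $\nu\leq\gamma$. If $U\neq U^*$ in some degree at most $\gamma$, choose a nonzero element $x$ of minimal degree $\nu$ in the kernel of $U/pU\to U^*/pU^*$. Let $\nu'>0$ be minimal such that the component $z$ of $\Delta x$ in bidegree $(\nu',\nu-\nu')$ is nonzero; we allow $\nu'=\nu$. By coassociativity, $z$ is primitive in its first factor. So
\[
z\in(L_{\nu'}/pL_{\nu'})\otimes(U_{\nu-\nu'}/pU_{\nu-\nu'}),
\]
and $\nu'$ is a root. By \eqref{indiv} there is a vertex $i$ with $p\nmid\nu'_i$. By Proposition \ref{nakajima}, \eqref{shap} and our hypothesis, the map $\rho_i\colon L_{\nu'}/pL_{\nu'}\to N^*_{\nu'}/pN^*_{\nu'}$ is injective. By minimality of $\nu$ we have $U_{\nu-\nu'}=U^*_{\nu-\nu'}$. So $(\rho_i\otimes1)z$ is nonzero in $(N^*\otimes U^*)/p$. This contradicts \eqref{integral}, since a lift of $x$ lies in $pU^*$.

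Conversely, let $\nu\leq\gamma$ be minimal with $L_\nu\neq L_\nu^\vee$. It is a root, and is not simple. Choose $x\in L_\nu^\vee\setminus L_\nu$ with $px\in L_\nu$, and a vertex $i$ with $p\nmid\nu_i$. Put $\lambda=b_i\varpi_i$. For $r\geq1$, adjointness and minimality give
\[
\ad(e_j^{(r)})(x)\in L^\vee_{\nu-r\alpha_j}=L_{\nu-r\alpha_j}.
\]
Hence for $y\in U$ we have
\[
B_\lambda(x,f_j^{(r)}y)=B_\lambda\bigl(\ad(e_j^{(r)})(x),y\bigr)\in\OO.
\]
So $B_\lambda(x,U_\nu)\subset\OO$, and Proposition \ref{nakajima} gives $\rho_i(x)\in N^*_\nu$. By \eqref{coact}, the commutator $[x,f_\infty]=\Psi\rho_i(x)$ lies in $C^*(\cU_{\ul\nu^+})$. Lemma \ref{trace} gives $\tau(f_\infty x)=0$ and $\tau(xf_\infty)=\pm b_i\nu_ix$. Since $\tau$ is defined over $\OO$, we conclude that $x\in U^*_\nu$.

Finally put $y=\prod_jf_j^{(\gamma_j-\nu_j)}$, so that $xy\in U^*_\gamma$. The element $px$ belongs to a basis of $L_\nu$, so $pxy$ belongs to a PBW basis of $U$. Thus $xy\notin U_\gamma$.
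\end{proof}

\section{The bad primes}
We return to an arbitrary quiver $Q$ and dimension vector $\dd$. Let $k$ be a field of characteristic $p$.

\subsection{The monodromy obstruction}

\begin{proposition}\label{monodromy}
If (I) fails, then $\cA^k_\dd$ is not semisimple.
\end{proposition}

\begin{proof}
Choose a minimal $\beta>0$ with $(\beta,\beta)\leq0$ and $p\beta\leq\dd$. Since $\dim\Rep(Q,\beta)\geq\dim\Gl_\beta$, there are infinitely many isomorphism classes of representations of dimension $\beta$. By Kac's theorem \cite{Kac80}, $\beta$ dominates an imaginary root. By minimality $\beta$ is an imaginary root and all smaller roots are real. So $\beta\in\Sigma$ by \cite[Thm.~1.2]{CB01}.

Let $x\in\Msp_\dd$ be the sum of $p$ simple modules of dimension $\beta$ and some one-dimensional modules, chosen so that no summand of imaginary dimension is repeated. Let $S$ be its stratum and $G_x$ its automorphism group. The variety $\Msp_\beta$ is irreducible of positive dimension, so $W_S$ contains a $p$-cycle.

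By the local model, the cohomology of $i_S^*\JH_*k$ is a local system of rings with fibre the polynomial ring $R=H^*(\B G_x,k)$. Its monodromy is the faithful action of $W_S$ that permutes factors $\CC^*$ of $G_x$. The orbit of a monomial with distinct exponents spans a regular representation, so $R$ is not a semisimple representation.

Let $J$ be the image of $\Ho^\bullet(i_S^!\cA^k_\dd)_x\to\Ho^\bullet(i_S^*\cA^k_\dd)_x$. It is an $R$-module with a semilinear action of $\pi_1(S,x)$. For a simple summand of $\cA^k_\dd$ with support other than $\ol S$, the corresponding map is zero for degree reasons. So if $\cA^k_\dd$ were semisimple, $J$ would be a semisimple representation. We show instead that it contains $R$.

The loops of $Q_x$ sit at vertices of dimension one and account for the directions along $S$, so we discard them. Then $J$ is the image of the $G_x$-equivariant Borel--Moore homology of the nilpotent locus in that of $\mu^{-1}(0)$. Order the vertices, and let $Z$ be the linear space of representations of the doubled quiver in which only increasing arrows act. It lies in the nilpotent locus. Its class $z\in J$ is not $R$-torsion, because its pushforward to the whole representation space is a product of nonzero differences of Chern roots.

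The subspace $Z$ is Lagrangian, so $Z/G_x$ attains the bound of Lemma \ref{conseq}(1). Monodromy permutes such components, and by Lemma \ref{conseq}(2) it does so through $W_S$. Hence $W_S$ acts on the $R$-submodule of $J$ generated by the translates of $z$. By the linear independence of field automorphisms, there is an $r\in R$ for which $z'=\sum_{w\in W_S}w(rz)$ is not torsion. Since $z'$ is invariant, $Rz'\cong R$ as representations.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}
By Proposition \ref{monodromy} we may assume (I). For $\ee\leq\dd$, Theorem \ref{split} then shows that $\cU_\ee$ is elementary and that $\pH^0(\cA^k_\ee)=\cU_\ee\otimes k$.

Consider a point $x=\bigoplus_jE_j^{\oplus\mm_j}$ of $\Msp_\ee$. By Lemma \ref{conseq}(2), both lattices of $\cU_\ee$ vanish on its stratum unless $(Q_x,\mm)$ is as in \S\ref{setup}. In that case $x$ determines a type $\ty$ with $|\ty|=\ee$: take $\mm_j$ copies of $\udim E_j$ if this is real, and one copy of $\mm_j\udim E_j$ otherwise. Its graph and its vector $\gamma_\ty$ are those of the local model. Every type arises from a point, since there are infinitely many simple modules of each imaginary dimension in $\Sigma$. The degrees $0<\nu\leq\gamma_\ty$ correspond to the types $\ty'\subset\ty$. So by Theorem \ref{criterion} and \eqref{indiv}, the two lattices at $x$ agree if and only if $D(\ty')$ is a unit for every $\ty'\subset\ty$.

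Any type with $|\ty'|\leq\ee$ can be enlarged, by adding coordinate vectors, to one with $|\ty|=\ee$. By Lemma \ref{forms}, it follows that
\begin{equation}\label{iff}
\text{$\cU_\ee\otimes k$ is a sum of intersection complexes}\iff\text{(II) holds for $\ee$.}
\end{equation}
Taking $\ee=\dd$ shows that (II) is necessary.

Assume (II), and let $\cP=\cU_{\dd_1}\boxdot\dots\boxdot\cU_{\dd_l}$ with $\sum_a\dd_a=\dd$. External products and finite direct images preserve sums of intersection complexes, so $\cP\otimes k$ is such a sum by \eqref{iff}. By Lemma \ref{forms}, its local systems are reductions of lattices in those of $\cP\otimes\QQ$. Their monodromy factors through the groups $W_S$, by Lemma \ref{conseq}(2), and these have order prime to $p$. So $\cP\otimes k$ is semisimple. By Theorem \ref{thmB}, $\cA^k_\dd$ is a summand of a sum of shifts of such sheaves, and is therefore semisimple. \qed

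\subsection{Proof of Theorem \ref{thmC}}\label{examples}

\subsubsection{Extended Dynkin quivers}
Here (I) says that $p>m$. The imaginary elements of $\Phi$ are the multiples of $\delta$, which are orthogonal to everything. If $\ty$ contains one, then $\gamma_\ty$ is simple or has disconnected support, so $D(\ty)=1$. For the other types, $\gamma_\ty=|\ty|$ is a degree for the affine algebra of $Q$. Real roots give $D(\ty)=1$, by Weyl group invariance.

In the loop realisation, $\fn_{n\delta}=\mathfrak h\,t^{-n}$, where $\mathfrak h$ is the finite Cartan subalgebra. Its lattice contains the coroot lattice times $t^{-n}$, which is spanned by brackets of real root vectors. It is no larger, because evaluation at $t=1$ maps the Kostant form into that of the finite Lie algebra. So $D(\ty)$ is the determinant of the finite Cartan matrix when $\gamma_\ty=n\delta$. This proves (1).

\subsubsection{Totally negative quivers}
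Here $(\beta,\beta')<0$ for all nonzero dimension vectors. So (I) says that $p>\max_i\dd_i$, which we now assume, and $\Phi=\Sigma$. For $\ty=\{\beta_1,\dots,\beta_l\}$, any two vertices of $\Gamma_\ty$ are adjacent, and $\gamma=\gamma_\ty=\alpha_1+\dots+\alpha_l$. With $\varrho$ the Weyl vector, put
\[
c(\ty)=(\varrho,\gamma)-\tfrac12(\gamma,\gamma)=-\sum_{a<b}(\beta_a,\beta_b).
\]

Suppose that $\ty$ is minimal with $D(\ty)$ not a unit, so that $l\geq2$. For $0<\nu<\gamma$, let $\Omega_\nu$ be the endomorphism of $\fn_\gamma$ obtained by composing the bracket $\fn_\nu\otimes\fn_{\gamma-\nu}\to\fn_\gamma$ with its adjoint. By \cite[Lem.~11.6]{Kac90} we have $\sum_\nu\Omega_\nu=2c(\ty)$. By minimality, each $\Omega_\nu$ maps $L_\gamma^\vee$ into $L_\gamma$. The terms occur in equal pairs $\Omega_\nu=\Omega_{\gamma-\nu}$, with $\nu\neq\gamma-\nu$. So $c(\ty)L_\gamma^\vee\subset L_\gamma$, and $p\mid c(\ty)$.

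Conversely, let $l\geq2$ and $p\mid c(\ty)$. Put $\nu=\gamma-\alpha_l$. No Serre relation occurs in degrees at most $\gamma$. The map $x\mapsto\ad(x)(f_l)$ is thus an isomorphism $U_\nu\to L_\gamma$, as one sees from the coefficients of the words ending in $f_l$. It identifies $\langle\cdot,\cdot\rangle$ with the form $B_\lambda$ for the graph with the vertex $l$ removed, where $(\lambda,\alpha_a)=-(\alpha_l,\alpha_a)$.

Regard $\det B_\lambda$ in degree $\nu$ as an integral polynomial in $\lambda$. Since $\nu$ is a root, the Kac--Kazhdan formula \cite[Thm.~1]{KK79} shows that it is divisible by $(\lambda+\varrho,\nu)-\frac12(\nu,\nu)$. This linear polynomial is primitive, so the quotient has integer coefficients. Its value at our $\lambda$ is $c(\ty)$. Hence $p\mid D(\ty)$, and (2) follows from Theorem \ref{thmA}. \qed

\begin{remark}
For $g\geq2$, the stack of rank $d$ local systems on a closed oriented surface of genus $g$ has the same local models as the $g$-loop quiver in dimension $d$ \cite{Da21}. Being a sum of intersection complexes is a local property, by the proof of Lemma \ref{forms}. So for $p>d$, the perverse cohomology sheaves of the direct image of $\VD k$ to the character variety are all sums of intersection complexes if and only if $p$ divides none of the integers \eqref{gloop}. We have not proved a global splitting for such stacks.
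\end{remark}

\begin{thebibliography}{BDIKP}

\bibitem[AO17]{AO17} M.~Aganagic and A.~Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. 17 (2017).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BD23]{BD23} T.~M.~Botta and B.~Davison, \emph{Okounkov's conjecture via BPS Lie algebras}, arXiv:2312.14008.

\bibitem[BDIKP]{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[BM19]{BM19} T.~Braden and C.~Mautner, \emph{Ringel duality for perverse sheaves on hypertoric varieties}, Adv. Math. 344 (2019).

\bibitem[BM22]{BM22} T.~Braden and C.~Mautner, \emph{Perverse sheaves on symmetric products of the plane}, arXiv:2208.14351.

\bibitem[CB00]{CB00} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

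\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem[Da17]{Da17} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).

\bibitem[Da20]{Da20} B.~Davison, \emph{BPS Lie algebras and the less perverse filtration on the preprojective CoHA}, arXiv:2007.03289.

\bibitem[Da21]{Da21} B.~Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

\bibitem[Da23]{Da23} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).

\bibitem[dCM02]{dCM02} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002).

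\bibitem[DHS23]{DHS23} B.~Davison, L.~Hennecart and S.~Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.

\bibitem[ES98]{ES98} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Hen24]{Hen24} L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

\bibitem[HJ26]{HJ26} L.~Hennecart and S.~Jindal, \emph{Degenerations of CoHAs of 2-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem[HK25]{HK25} L.~Hennecart and T.~Kinjo, \emph{The BPS decomposition theorem}, arXiv:2509.21298.

\bibitem[HLRV]{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. 177 (2013).

\bibitem[JMW14]{JMW14} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).

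\bibitem[Ju09]{Ju09} D.~Juteau, \emph{Decomposition numbers for perverse sheaves}, Ann. Inst. Fourier 59 (2009).

\bibitem[Kac80]{Kac80} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem[Kac90]{Kac90} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kh19]{Kh19} A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[KK79]{KK79} V.~Kac and D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979).

\bibitem[Lus91]{Lus91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[MO19]{MO19} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[Nak98]{Nak98} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

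\bibitem[Rou16]{Rou16} G.~Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

\bibitem[SV20]{SV20} O.~Schiffmann and E.~Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. 760 (2020).

\bibitem[To23]{To23} Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. 123 (2023).

\end{thebibliography}

\end{document}
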